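\documentclass[letterpaper,10pt,journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[noadjust]{cite}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{Generic Identifiability of Nonlinear Networks\\ with Arbitrary Excitations and Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which nodes must be excited and measured to identify a generic network whose edges carry unknown nonlinear functions with finite memory. For analytic functions without constant terms, we give a necessary and sufficient condition that is valid for every digraph, every choice of delays and every placement of excitations and measurements. It is stated in terms of cuts and can be checked in polynomial time. When the edges leaving each node use its last two or more outputs, the condition reduces to the evident one: every node is excited or measured, and lies on a walk from an excitation to a measurement. For these networks we also allow hidden nodes and an unknown topology, and we describe all the networks of the same size that have the same behavior. In particular, one excitation and one measurement determine a generic strongly connected network, including its digraph, up to the labels of the hidden nodes and a change of scalar coordinate at each of them.
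\end{abstract}

\section{Introduction}

In a dynamical network, nodes exchange signals along the edges of a digraph. The dynamics of an edge can rarely be tested in isolation, and must be inferred from experiments in which some nodes are excited and some are measured. Identifiability asks whether such experiments can determine the edges at all, and thus where actuators and sensors have to be placed.

For linear networks, graph conditions are available when all the nodes are excited or all are measured \cite{weerts,hgb,waarde}. The case where both excitation and measurement are partial is much harder. Every node must be excited or measured \cite{bgh}, but this is far from sufficient. A graph characterization was posed as an open problem in \cite{legat}, and local and global identifiability can differ \cite{hansson}.

The corresponding theory for unknown nonlinear edges is due to Vizuete and Hendrickx. With all the nodes excited, they proved that measuring the sinks identifies a directed acyclic graph (DAG) with purely nonlinear edges \cite{vh23,vh26}. They extended this result to digraphs with cycles when each edge function is a sum of functions of one delayed output \cite{vh26}, and a continuous-time version for DAGs is given in \cite{avhm}. For partial excitation and measurement, they considered DAGs whose edges depend on a single past output, settled the case of trees, and gave a sufficient condition based on vertex-disjoint paths \cite{vh24}. On fully measured DAGs, this condition is also necessary for non-additive polynomial dynamics, but it is not necessary for additive dynamics \cite{vh25}. To our knowledge, no exact condition was known for the additive model with partial excitation, even on DAGs.

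Networks with hidden nodes, which are neither excited nor measured, have mostly been studied when the nonlinearities are known and only scalar weights are sought. This is the setting of the classical uniqueness theorems for neural networks \cite{albertini,fefferman} and of the local results in \cite{vanelli}. For unknown functions, uniqueness was recently proved for static networks with one hidden layer and sufficiently many inputs \cite{fronzi}.

In this work, we solve the generic identifiability problem for the additive model. Theorem~\ref{thm:main} gives a necessary and sufficient condition for arbitrary digraphs, delays, excitations and measurements, with no separability assumption. Theorem~\ref{thm:hidden} treats the model of \cite{vh26} with hidden nodes and an unknown topology, under a condition that holds whenever all memories are at least two. It shows that only the evident ambiguities remain. Where \cite{vh26} excites every node of a strongly connected network, one excitation then recovers everything that is not a matter of labels or coordinates.

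The class of functions deserves a comment. The results of \cite{vh26} for DAGs hold for all twice continuously differentiable nonlinear edges, whereas ours concern analytic edges whose first Taylor coefficients avoid an algebraic set. Some genericity is needed under partial excitation, since two unexcited nodes with identical incoming edges carry identical signals. Only the true network is assumed generic. The alternative networks are arbitrary analytic ones, and need not be close to it.

Our main tool shows that an identity satisfied by a generic network is insensitive, to first order, to signals injected at most of its vertices. Genericity thus supplies the excitations that the experiment lacks. The proof combines Sard's theorem with a multivariate form of Abel's method for eliminating unknown functions \cite[Sec.~2.1.1]{pereira}. We also use the unfolded digraph of \cite{vh26} and the classical link between ranks and disjoint paths \cite{woude,hgb}.

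Section~\ref{sec:problem} states the problem, and Section~\ref{sec:tools} develops the tools. Section~\ref{sec:general} gives the exact conditions for general digraphs. Section~\ref{sec:hidden} deals with hidden nodes and unknown topologies, and Section~\ref{sec:conclusions} lists open problems. The proofs of the technical results are in the Appendix.

\section{Problem formulation}\label{sec:problem}

\subsection{Notation}

A digraph $G=(V,E)$ has nodes $V=\{1,\ldots,n\}$, and an edge $e$ goes from its tail $e^-$ to its head $e^+$. Self-loops, parallel edges and paths of length zero are allowed. The set of in-neighbors of $i$ is $\NN_i$, and it contains $i$ if there is a self-loop. The sets of excited and measured nodes are $\NN^e$ and $\NN^m$. A node outside $\NN^e\cup\NN^m$ is \emph{hidden}. Superscripts on signals denote time.

Analytic always means real analytic. For a tuple $A$ of analytic functions on a connected open set, $W(A)$ is the span of their differentials over the field of quotients of analytic functions. An inclusion $W(A)\subseteq W(A')$ is decided by which minors vanish identically, so it can be tested on any nonempty open subset.

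\subsection{Model class}

Each edge $e$ has a known nonempty set of delays $D_e\subseteq\{1,\ldots,m\}$. The output of node $i$ is
\begin{equation}\label{eq:model}
y_i^k=u_i^{k-1}+\sum_{e:\,e^+=i}f_e\big((y_{e^-}^{k-d})_{d\in D_e}\big).
\end{equation}
The input $u_i^k$ is free if $i\in\NN^e$ and $k\ge0$, and is zero otherwise. The network starts at rest, so $y_i^k=0$ for $k\le0$. When there is only one edge from $j$ to $i$, we also write $f_{i,j}$ for its function.

The model of \cite{vh26} is the case $D_e=\{1,\ldots,m_{e^-}\}$, and the model of \cite{vh24} is the case $|D_e|=1$. An additively separable edge is represented by parallel edges with one delay each.

\begin{definition}[Class of functions $\F$]
The class $\F$ consists of the analytic functions $f_e:\R^{D_e}\to\R$ with $f_e(0)=0$.
\end{definition}

Constant terms are excluded because they can be moved between edges with the same head \cite{vh26}. Up to any horizon $T$, the outputs are analytic functions of finitely many inputs. Inserting a zero at the start of all the input sequences delays every output by one step. Hence an identity between outputs, or an upper bound on the rank of their differentials, remains true when all times are decreased by the same amount. We refer to this as \emph{time invariance}.

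\subsection{Identifiability}

The \emph{measured functions} are the maps $u\mapsto y_i^k$ with $i\in\NN^m$. As in \cite{vh26}, they are assumed to be known exactly. A tilde marks the signals generated by an alternative family $\tilde f$.

\begin{definition}[Identifiability]
An edge $e$ is identifiable at $f=(f_e)_{e\in E}$ if every family $\tilde f$ in $\F$ with the same measured functions satisfies $\tilde f_e=f_e$. The network is identifiable at $f$ if all its edges are.
\end{definition}

\begin{definition}[Generic property]\label{def:generic}
A property holds generically if there are an integer $K$ and a nonzero polynomial $Q$ in the Taylor coefficients of order at most $K$ of the $f_e$ at the origin, such that the property holds for every $f$ in $\F$ with $Q\neq0$.
\end{definition}

This follows the finite-order genericity of \cite{vanelli,vh25}: the exceptional coefficients form a null set, and the coefficients of higher order are unrestricted. Finitely many generic properties hold simultaneously for generic $f$. In each proof we first fix a horizon and then use finitely many of them.

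We start with necessary conditions, which are essentially those of \cite{bgh,vh24}.

\begin{proposition}[Necessary conditions]\label{prop:nec}
An edge is never identifiable if its tail is not reachable from $\NN^e$, or if its head has no path to $\NN^m$. Generically, an edge with a hidden endpoint is not identifiable.
\end{proposition}
\begin{proof}
In the first case $f_e$ is only evaluated at zero, and in the second it affects no measured node. If $i$ is hidden, multiply by $2$ the functions of the edges entering $i$, and divide by $2$ the arguments of those leaving $i$. This doubles $y_i$ and preserves the other outputs. It changes every incident function that has a nonzero quadratic part.
\end{proof}

If a node violates the following assumption, then none of its edges is identifiable. We therefore impose it from now on, except in Corollary~\ref{cor:edges}.

\begin{assumption}[Reachability]\label{ass:reach}
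Every node is reachable from $\NN^e$ and has a path to $\NN^m$.
\end{assumption}

Equivalently, a node is excited in each source of the condensation digraph, and a node is measured in each of its sinks.

\section{The unfolded digraph}\label{sec:tools}

\subsection{Levels and shadows}

We use a version of the unfolded digraph of \cite{vh26} in which the edges are also represented by vertices.

\begin{definition}[Unfolded digraph]
The acyclic digraph $H$ has \emph{node vertices} $(i,k)$ and \emph{edge vertices} $(e,k)$, for $i\in V$, $e\in E$ and $k\in\Z$. Its arcs are $(e^-,k-d)\to(e,k)$ for $d\in D_e$, and $(e,k)\to(e^+,k)$. The \emph{excited vertices} are the $(i,k)$ with $i\in\NN^e$, and an \emph{input path} is a path that starts at one of them.
\end{definition}

The set of parents of an edge vertex $z=(e,k)$ is denoted by $B_z$ or $B_{e,k}$. Every vertex carries a signal, namely $x_{(i,k)}=y_i^k$ and $x_z=f_e(x_{B_z})$, where $x_S=(x_v)_{v\in S}$. We abbreviate $W(x_S)$ and $W(\tilde x_S)$ to $W(S)$ and $\tilde W(S)$. A \emph{window} is a nonempty set of vertices of a single node, taken within $m$ consecutive times. Each $B_z$ is a window.

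Give the edge $e$ the length $\min D_e$, and let $\delta_i$ be the distance from $\NN^e$ to $i$. The \emph{level} of a vertex is
\[
\lev(i,k)=k-\delta_i,\qquad \lev(e,k)=k-\min D_e-\delta_{e^-}.
\]
The level never decreases along an arc. Thus $x_v$ depends only on inputs at times less than $\lev(v)$, and $x_v\equiv0$ if $\lev(v)\le0$. By following shortest paths, we fix for each vertex $v$ an input path $P_v$ that ends at $v$ and has constant level. The paths $P_b$ leading to the vertices $b$ of a window have different levels, so they are disjoint.

A set of vertices $C$ \emph{cuts off} a vertex $v$ if every input path ending at $v$ meets $C$. It cuts off a set if it cuts off all its elements.

\begin{definition}[Shadow]
The shadow $Z(B)$ of a window $B$ is the set of vertices $v$ such that $B\cup\{v\}$ is cut off by some set of $|B|$ vertices.
\end{definition}

The shadow is the closure of $B$ in the matroid of disjoint input paths \cite{perfect}. It consists of the signals that the structure of the network forces to be locally determined by $x_B$.

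\begin{lemma}[Shadows]\label{lem:shadow}
For every window $B$ there is a set $R=R(B)$ of $|B|$ vertices with the following properties.
\begin{enumerate}
\item[(a)] The vertices cut off by $R$ are exactly those of $Z(B)$.
\item[(b)] The set $Z(B)$ is finite. For $v\in Z(B)$ we have $x_v=\Theta_v(x_R)$, where $\Theta_v$ is a composition of sums and edge functions, and this identity holds with the same $\Theta_v$ after any time shift.
\item[(c)] Every vertex of $R$ is excited or has a parent outside $Z(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:shadow}.
\end{proof}

\subsection{Generic ranks}

The same function $f_e$ acts at all times. The next lemma shows that its derivatives at different times can nevertheless be treated as independent variables.

\begin{lemma}[Independence]\label{lem:indep}
Fix $T$ and $r$. Let $\ba(u)$ be the list of the derivatives $\partial^\alpha f_e(x_{B_{e,k}}(u))$ with $1\le|\alpha|\le r$, $k\le T$ and $\lev(e,k)\ge1$. If $\Delta$ is a nonzero polynomial, then generically $\Delta(\ba(u))\not\equiv0$.
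\end{lemma}

\begin{lemma}[Ranks]\label{lem:rank}
There is an integer $L\ge1$, depending only on $G$, the delays and $\NN^e$, such that for every $T$ the following holds generically for the vertices of time at most $T$.
\begin{enumerate}
\item[(a)] If $(j,k)$ has level $\ell\ge1$, then the gradient of $y_j^k$ with respect to the inputs at time $\ell-1$ is nonzero at $u=0$. Hence, for fixed $j$, these outputs have linearly independent differentials at $u=0$.
\item[(b)] If $B$ is a window, $v$ is a node vertex of level at least $L$, and $dx_v\in W(B)$, then $v\in Z(B)$.
\item[(c)] The sum of the signals of a nonempty set of vertices of positive level is not constant. If an edge vertex $z$ of positive level has a path to $v$, then the derivative of $x_v$ with respect to a signal added at $z$ is not identically zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Both lemmas are proved in Appendix~\ref{app:rank}.
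\end{proof}

\subsection{Virtual excitations}

A \emph{scheme} is a finite formula that computes a quantity $\Psi$ from the inputs and the signals $x_v$ of time at most $T$, using sums, differences and at least one \emph{gate}. The gate $c$ applies an unspecified function $g_c$ to a tuple $A_c$ of quantities already computed. For instance, $y_i^k-\tilde y_i^k$ is computed by a scheme whose gates are the alternative edge functions at the different times.

Once the functions $g_c$ are chosen, let $\Lambda_v$ be the derivative of $\Psi$ with respect to a \emph{virtual excitation}, that is, a signal added to $x_v$ and propagated through the network and the scheme. Suppose that $\Psi\equiv0$. If $v$ is an excited vertex whose input does not appear explicitly in the scheme, then $\Lambda_v\equiv0$, because $\Lambda_v$ is the derivative of $\Psi$ with respect to that input. The following proposition gives a similar conclusion where no input is available.

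\begin{proposition}[Virtual excitations]\label{prop:virtual}
Fix a scheme. A generic $f$ has the following property. Let $g_c$ be any analytic functions for which $\Psi$ is defined and identically zero on a nonempty connected open set of inputs. Then, for every edge vertex $z$ of positive level with $\Lambda_z\not\equiv0$, there is a gate $c$ such that
\[
W(B_z)\subseteq W(A_c).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:virtual}.
\end{proof}

The exceptional set does not depend on the functions $g_c$. This is why no assumption on the alternative network is needed below.

\section{General digraphs}\label{sec:general}

The conditions of Proposition~\ref{prop:nec} are not always sufficient. Fig.~\ref{fig:examples} shows two further obstructions, which will turn out to be the only ones.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
ex/.style={circle,draw,thick,inner sep=2.5pt},
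me/.style={circle,draw,thick,fill=black!20,inner sep=2.5pt},
lb/.style={font=\footnotesize}]
\node[ex] (a1) at (0,0) {1};
\node[me] (a2) at (1.4,1) {2};
\node[me] (a3) at (1.4,-1) {3};
\node[me] (a4) at (2.8,0) {4};
\draw[->] (a1) -- node[lb,above left] {1} (a2);
\draw[->] (a1) -- node[lb,below left] {1} (a3);
\draw[->] (a2) -- node[lb,above right] {1} (a4);
\draw[->] (a3) -- node[lb,below right] {1} (a4);
\node at (1.4,-1.7) {a) Bottleneck};
\node[ex] (b1) at (4.3,1) {1};
\node[ex] (b2) at (4.3,-1) {2};
\node[me] (b3) at (5.4,0) {3};
\node[me] (b4) at (7.4,0) {4};
\draw[->] (b1) -- node[lb,below left] {1} (b3);
\draw[->] (b2) -- node[lb,above left] {1} (b3);
\draw[->] (b3) -- node[lb,above,pos=0.3] {1} (b4);
\draw[->] (b1) to[bend left=15] node[lb,above] {2} (b4);
\draw[->] (b2) to[bend right=15] node[lb,below] {2} (b4);
\node at (5.8,-1.7) {b) Shortcut};
\end{tikzpicture}
\caption{The two obstructions. White nodes are excited, gray nodes are measured, and each edge is labeled by its only delay.}
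\label{fig:examples}
\end{figure}

\begin{example}[Bottleneck]\label{ex:bottleneck}
In Fig.~\ref{fig:examples}a, suppose that $f_{2,1}$ and $f_{3,1}$ are analytic diffeomorphisms of $\R$. For any $\psi$ in $\F$, we can add $\psi\circ f_{2,1}^{-1}$ to $f_{4,2}$ and subtract $\psi\circ f_{3,1}^{-1}$ from $f_{4,3}$ without changing any output. Here the shadows of the windows $\{(2,-1)\}$ and $\{(3,-1)\}$ both contain the vertex $(1,-2)$.
\end{example}

\begin{example}[Shortcut]\label{ex:shortcut}
In Fig.~\ref{fig:examples}b, we can add $x\mapsto x$ to $f_{4,3}$, subtract $f_{3,1}$ from $f_{4,1}$, and subtract $f_{3,2}$ from $f_{4,2}$. The three windows feeding $(4,0)$ have disjoint shadows. However, the unexcited vertex $(3,-1)$ lies in one of them, and its two parents lie in the other two.
\end{example}

We first show that an excited node is as informative as a measured one. For DAGs with one delay per edge, a statement of this kind was proved in \cite{vh24}.

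\begin{lemma}[Recovery of the outputs]\label{lem:outputs}
Suppose that no node is hidden, let $k_0>nm$, and set $T=k_0+nm$. For generic $f$, every $\tilde f$ with the same measured functions up to time $T$ satisfies $\tilde y_j^k=y_j^k$ for all $j\in V$ and $k\le k_0$.
\end{lemma}
\begin{proof}
Let $j$ be unmeasured, and hence excited. Let $i$ be a measured node at minimal distance $\beta$ from $j$, and put $v=(j,T-\beta)$. Among the children of $v$ that have a path to $(i,T)$, choose $z$ such that $B_z$ is maximal for inclusion. Consider the scheme $\Psi=y_i^T-\tilde y_i^T$, whose gates are the edge vertices of positive time that have a path to $(i,T)$. By Lemma~\ref{lem:rank}(c), $\Lambda_z\not\equiv0$. Proposition~\ref{prop:virtual} gives a gate $z'$ with
\[
W(B_z)\subseteq\tilde W(B_{z'}).
\]
Let $l$ be the node of the window $B_{z'}$. If $l$ were measured, the signals in this window would be true measured outputs at times less than $T$. By the minimality of $\beta$, they would not depend on $u_j^{T-\beta-1}$, whereas $x_v$ does. So $l$ is unmeasured, and hence excited.

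For $t\ge1$, the differential $d\tilde y_l^t$ is $du_l^{t-1}$ plus terms in earlier inputs, and likewise for $dy_j^t$. In a nonzero combination of the $d\tilde y_l^t$, the most recent input is therefore $u_l^{t-1}$, where $t$ is the latest time with a nonzero coefficient. Applying this to each vertex of $B_z$ gives $l=j$ and $B_z\subseteq B_{z'}$. Then $z'$ is a child of $v$, and $B_{z'}=B_z$ by maximality.

Let $(j,t)$ be the oldest vertex of $B_z$. The combination that represents $dy_j^t$ has only one term, with coefficient $1$, so $dy_j^t=d\tilde y_j^t$. Both outputs vanish at $u=0$, so they are equal. Since $t\ge k_0$, time invariance completes the proof.
\end{proof}

\begin{theorem}[General digraphs]\label{thm:main}
Under Assumption~\ref{ass:reach}, a network is generically identifiable in the class $\F$ if and only if
\begin{enumerate}
\item[(C1)] every node is excited or measured,
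\end{enumerate}
and, for every node $i$, the shadows $Z_e=Z(B_{e,0})$ of the edges $e$ entering $i$ satisfy the following two conditions:
\begin{enumerate}
\item[(C2)] they are pairwise disjoint;
\item[(C3)] if an unexcited node vertex and all its parents belong to their union, then all these vertices belong to the same $Z_e$.
\end{enumerate}
In this case, the measured functions up to a fixed finite horizon suffice.
\end{theorem}
\begin{proof}
The conditions are invariant under time shifts. We fix $k_0>nm$ so large that, for all edges $e$, the vertices of $Z(B_{e,k_0})$, their parents and their grandparents have level at least $L$. We use Lemma~\ref{lem:rank} with a horizon that covers these vertices, and write $B_e=B_{e,k_0}$, $Z_e=Z(B_e)$ and $R_e=R(B_e)$.

By Lemma~\ref{lem:shadow}, $x_{B_e}=\Theta_e(x_{R_e})$ for an analytic map $\Theta_e$ between spaces of the same dimension, with $\Theta_e(0)=0$. By Lemma~\ref{lem:rank}(a), for generic $f$ the Jacobian of $\Theta_e$ at $0$ is invertible, $x_{R_e}$ takes all values near $0$, and $W(R_e)=W(B_e)$.

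\emph{Sufficiency.} Let $f$ be generic and let $\tilde f$ have the same measured functions up to time $k_0+nm$. By Lemma~\ref{lem:outputs}, all the outputs agree up to time $k_0$. Fix a node $i$, and put $g_e=(f_e-\tilde f_e)\circ\Theta_e$. Subtracting the two equations \eqref{eq:model} at $(i,k_0)$ gives
\[
\Psi:=\sum_{e:\,e^+=i}g_e(x_{R_e})\equiv0.
\]
This is a scheme with gates $g_e$. If an edge vertex $z$ in $R_e$, or a parent $z$ of a node vertex in $R_e$, has $\Lambda_z\not\equiv0$, then Proposition~\ref{prop:virtual} and Lemma~\ref{lem:rank}(b) give an edge $e'$ entering $i$ with $B_z\subseteq Z_{e'}$. As $R_{e'}$ then cuts off all the parents of $z$, we have
\begin{equation}\label{eq:inshadow}
B_z\cup\{z\}\subseteq Z_{e'}.
\end{equation}

Suppose that some $g_e$ is not constant. The sets $R_e\subseteq Z_e$ are disjoint by (C2). Among their vertices on which the corresponding $g_e$ actually depends, choose one, say $w\in R_e$, that has no path to any of the others. Then
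\[
\Lambda_w=\frac{\partial g_e}{\partial x_w}(x_{R_e})\not\equiv0.
\]
In particular, $w$ is not excited. We show that all the parents of $w$ lie in $Z_e$, which contradicts Lemma~\ref{lem:shadow}(c).

If $w$ is an edge vertex, then \eqref{eq:inshadow} holds for $z=w$, and $e'=e$ by (C2). If $w$ is a node vertex, let $z$ be one of its parents. Either $z$ belongs to some $R_{e'}\subseteq Z_{e'}$, or $z$ influences $\Psi$ only through $w$, in which case $\Lambda_z=\Lambda_w$ and \eqref{eq:inshadow} holds. So $w$ and its parents lie in the union of the shadows. By (C3) and (C2), they all lie in $Z_e$.

Hence every $g_e$ is constant, and therefore zero. Since $\Theta_e$ is locally invertible, $f_e=\tilde f_e$ near the origin, and by analyticity everywhere.

\emph{Necessity.} Condition (C1) is necessary by Proposition~\ref{prop:nec}. Suppose that (C2) or (C3) fails at a node $i$. Take any $K$ large enough for Lemma~\ref{lem:rank}, and any polynomials $p_e$ of degree at most $K$, without constant terms, whose coefficients avoid the exceptional set of that lemma. Let $\bar p_e$ be the linear part of $p_e$, and set
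\[
f_e(x)=\bar p_e(x)+\big(p_e(x)-\bar p_e(x)\big)\exp\big(-\|x/\varepsilon\|^{2K}\big).
\]
This function belongs to $\F$, its Taylor polynomial of order $K$ is $p_e$, and its gradient is uniformly within $O(\varepsilon)$ of that of $\bar p_e$. The Jacobian of $\Theta_e$ is thus uniformly within $O(\varepsilon)$ of a fixed invertible matrix. For small $\varepsilon$, the contraction principle shows that $\Theta_e$ is a global analytic diffeomorphism. Consequently, every $v\in Z_e$ satisfies
\[
x_v=\theta_{e,v}(x_{B_e}),\qquad \theta_{e,v}=\Theta_v\circ\Theta_e^{-1}\in\F,
\]
and this identity holds after any time shift.

If $v\in Z_e\cap Z_{e'}$ with $e\ne e'$, put $h_e=\theta_{e,v}$ and $h_{e'}=-\theta_{e',v}$, and let the other $h$'s be zero. If (C2) holds and (C3) fails at $w$, consider the identity $x_w-\sum_z x_z=0$, where $z$ ranges over the parents of $w$. Let $h_e$ collect the terms whose vertices lie in $Z_e$, expressed through the $\theta_{e,v}$. Some shadow contains a parent of $w$ but not $w$. In both cases, Lemma~\ref{lem:rank}(c) shows that the $h_e$ are not all zero, while
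\[
\sum_{e:\,e^+=i}h_e(x_{B_{e,k}})\equiv0\qquad\text{for all }k.
\]
Adding $h_e$ to $f_e$ on the edges entering $i$ changes no output. So, for arbitrarily large $K$, almost every choice of the coefficients of order at most $K$ is that of an unidentifiable network.
\end{proof}

The last sentence shows that Theorem~\ref{thm:main} remains true if arbitrary null sets of coefficients are allowed in Definition~\ref{def:generic}.

\begin{remark}[Verification]
The conditions can be checked in time polynomial in $n$, $|E|$ and $m$. A set of $|B|$ vertices that cuts off $B$ lies on the levels of $B$, and so does $Z(B)$. Keep only the vertices whose levels lie between the lowest and the highest level of $B$. There are at most $m(n+|E|)$ of them. Treat as sources those that are excited or have a parent $w$ below this range, since $P_w$ stays below the range. One maximum flow computation then decides whether a given vertex belongs to $Z(B)$.
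\end{remark}

With full excitation and no parallel edges, $Z(B)$ consists of $B$ and the edge vertices whose parents all lie in $B$, so (C2) and (C3) hold. For generic analytic functions, Theorem~2 of \cite{vh26} is therefore valid without separability.

Memory can also replace the vertex-disjoint paths of \cite{vh24,vh25}. In Example~\ref{ex:bottleneck}, give the edge from $1$ to $2$ the delays $\{1,2\}$. The vertex $(1,-2)$ no longer cuts off $(2,-1)$, conditions (C2) and (C3) hold, and one excitation suffices.

\section{Hidden nodes and unknown topology}\label{sec:hidden}

We now turn to the model of \cite{vh26}, in which the edges leaving a node share the same memory.

\begin{assumption}[Memory]\label{ass:memory}
There are no parallel edges. Each node $j$ has a memory $m_j\in\{1,\ldots,m\}$, and $D_e=\{1,\ldots,m_j\}$ for the edges leaving $j$. If an unexcited node $i$ has a single in-neighbor $j$, then $m_i\ge2$ and $m_j\ge2$.
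\end{assumption}

The last requirement holds for every digraph and every $\NN^e$ when all memories are at least two. It also holds for arbitrary memories when each unexcited node has at least two in-neighbors. We write
\[
B_{j,k}=\{(j,k-1),\ldots,(j,k-m_j)\},
\]
and we set $f_{i,j}=0$ if there is no edge from $j$ to $i$. In this setting the shadows are small.

\begin{lemma}[Separation of windows]\label{lem:sep}
Under Assumptions~\ref{ass:reach} and \ref{ass:memory}, a node vertex of $Z(B_{l,s})$ either belongs to $B_{l,s}$, or is $(i,s)$ with $i$ unexcited and $\NN_i=\{l\}$. Consequently, for every $T$, the following holds generically for times at most $T$, provided that the vertices on the left have level at least $L$:
\begin{enumerate}
\item[(a)] $W(B_{j,t})\subseteq W(B_{l,s})$ implies $(j,t)=(l,s)$;
\item[(b)] $dy_i^t\in W(B_{j,t})$ implies $\NN_i=\{j\}$.
\end{enumerate}
\end{lemma}
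\begin{proof}
See Appendix~\ref{app:sep}.
\end{proof}

Hidden nodes can always be relabeled and rescaled. If a hidden node has a single in-neighbor, its output can even be distorted by a nonlinear change of coordinate, which the adjacent edges absorb. The next theorem shows that nothing else is possible, even if the alternative network may use any digraph.

\begin{theorem}[Hidden nodes and topology]\label{thm:hidden}
Under Assumptions~\ref{ass:reach} and \ref{ass:memory}, there is a horizon $T$ for which a generic $f$ has the following property. Let $\tilde f_{i,j}:\R^{m_j}\to\R$ be functions in $\F$, possibly zero, given for all $i,j\in V$. Then $\tilde f$ and $f$ have the same measured functions up to time $T$ if and only if there are a permutation $\pi$ of $V$ with $m_{\pi(j)}=m_j$, and functions $\varphi_j$ analytic near $0$ with $\varphi_j(0)=0$ and $\varphi_j'(0)\ne0$, such that
\begin{enumerate}
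\item[(a)] $\pi(j)=j$ and $\varphi_j(x)=x$ if $j$ is excited or measured;
\item[(b)] $\varphi_j$ is linear if $|\NN_j|\ge2$;
\item[(c)] for all $i,j\in V$ and all $x\in\R^{m_j}$ near the origin,
\[
\tilde f_{\pi(i),\pi(j)}\big(\varphi_j(x_1),\ldots,\varphi_j(x_{m_j})\big)=\varphi_i\big(f_{i,j}(x)\big).
\]
\end{enumerate}
In this case, the measured functions agree at all times.
\end{theorem}
\begin{proof}
Suppose that (a)--(c) hold. At each node $i$, either $\varphi_i$ is linear or the right-hand side of \eqref{eq:model} has a single term. By induction on $k$, we get $\tilde y_{\pi(i)}^k=\varphi_i(y_i^k)$ for small inputs. By analyticity, the measured functions agree for all inputs.

For the converse, set $t=L+5n+2m$ and $T=t+n$. Since $\delta_j<n$, the node vertices of time at least $t-4n-2m$ have level at least $L$. Let $f$ be generic. In particular, $\partial_1f_{i,j}(0)\ne0$ on every edge.

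\emph{Step 1: Matching the nodes.} For each $j$, there are a node $\pi(j)$ and an integer $s_j$ such that
\begin{equation}\label{eq:match}
W(B_{j,t})\subseteq\tilde W(B_{\pi(j),t+s_j}),\qquad |s_j|\le n.
\end{equation}
If $j$ is measured, take $\pi(j)=j$ and $s_j=0$. Otherwise, some edge $e$ leaving $j$ is such that $(e,t)$ has a path to a vertex $(i,k)$ with $i$ measured and $k\le T$. Apply Lemma~\ref{lem:rank}(c) and Proposition~\ref{prop:virtual} to $\Psi=y_i^k-\tilde y_i^k$, whose gates are the $\tilde f$'s at times at most $T$. This gives the inclusion, with $s_j\le n$. By Lemma~\ref{lem:rank}(a), $y_j^{t-1}$ depends on an input at time $t-2-\delta_j$, whereas the window on the right involves no input after time $t+s_j-2$. So $s_j\ge-\delta_j>-n$.

The left-hand side of \eqref{eq:match} has dimension $m_j$, so $m_{\pi(j)}\ge m_j$. Call $j$ \emph{matched} if $m_{\pi(j)}=m_j$. Let $j$ be matched, and write $l=\pi(j)$, $s=t+s_j$ and $\mu=m_j$. The two spaces in \eqref{eq:match} are equal. By Lemma~\ref{lem:rank}(a), the outputs $y_j^{t-1},\ldots,y_j^{t-2\mu+1}$ are part of a coordinate system near $u=0$. Hence, near $u=0$,
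\[
\tilde y_l^{s-d}=\Gamma_d(y_j^{t-1},\ldots,y_j^{t-\mu}),\qquad 1\le d\le\mu,
\]
with analytic $\Gamma_d$. Time invariance, applied to the case $d=1$, yields
\[
\Gamma_1(y_j^{t-\mu},\ldots,y_j^{t-2\mu+1})=\Gamma_\mu(y_j^{t-1},\ldots,y_j^{t-\mu}).
\]
The two sides share only the coordinate $y_j^{t-\mu}$, so $\Gamma_1$ is a function $\varphi_j$ of its first argument. Using time invariance again, we have near $u=0$
\begin{equation}\label{eq:phi}
\tilde y_{\pi(j)}^{k+s_j}=\varphi_j(y_j^k)\qquad\text{for all }k\le t-1.
\end{equation}
Clearly $\varphi_j(0)=0$, and $\varphi_j$ is not constant because $\tilde W(B_{l,s})\neq0$.

Next, a matched node $j$ is the only preimage of $l=\pi(j)$. Indeed, let $\pi(j')=l$ and put $\tau=t-2n$. By \eqref{eq:match} and time invariance, $W(B_{j',\tau})+\tilde W(B_{l,\tau+s_{j'}})$ has dimension at most $m_l$. By \eqref{eq:phi}, the second space is $W(B_{j,\tau+s_{j'}-s_j})$, which has dimension $m_l$. It therefore contains the first space, and $j'=j$ by Lemma~\ref{lem:sep}(a).

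We now proceed by decreasing memory. Suppose that the nodes of memory greater than $\mu$ are matched and permuted by $\pi$. They have no other preimages, so $\pi$ sends the nodes of memory $\mu$ to nodes of memory $\mu$. These nodes are thus matched and permuted as well. Hence $\pi$ is a permutation that preserves memories, and \eqref{eq:phi} holds for every $j$. For measured $j$, it gives $\varphi_j(x)=x$.

\emph{Step 2: Removing the time shifts.} Let $h_{i,j}$ denote the left-hand side of (c). By \eqref{eq:phi}, the equation of the alternative network at node $\pi(i)$ and time $\tau+s_i$ reads, near $u=0$,
\begin{multline}\label{eq:psi}
\Psi_i:=\varphi_i(y_i^\tau)-u_{\pi(i)}^{\tau+s_i-1}\\
-\sum_{j\in V}h_{i,j}\big(x_{B_{j,\tau+s_i-s_j}}\big)\equiv0.
\end{multline}
This is a scheme with gates $\varphi_i$ and $h_{i,j}$. There are finitely many possibilities for $i$, $\pi(i)$ and the shifts, so Proposition~\ref{prop:virtual} applies to all of them for generic $f$. Edge vertices do not appear in \eqref{eq:psi}, so $\Lambda_{(e,k)}=\Lambda_{(e^+,k)}$. Moreover, $dy_i^\tau\in W(B_{i,\tau+1})$. Together with Lemma~\ref{lem:sep}(a), this gives the following rule for $\Psi_i$ and $\tau-m\le k\le\tau$:
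\begin{equation}\label{eq:rule}
\Lambda_{(l,k)}\not\equiv0,\ \ j\in\NN_l\quad\Longrightarrow\quad k=\tau+s_i-s_j.
\end{equation}

Let $s^*=\min_js_j$, and consider a node $i$ with $s_i=s^*$. The windows in \eqref{eq:psi} then contain only times before $\tau$, so $\Lambda_{(i,\tau)}=\varphi_i'(y_i^\tau)\not\equiv0$. By \eqref{eq:rule}, all the in-neighbors of $i$ have shift $s^*$. By Assumption~\ref{ass:reach}, some excited node has shift $s^*$.

Let $i$ be any excited node with shift $s^*$, and differentiate \eqref{eq:psi} with respect to $u_i^{\tau-1}$. We find that $\varphi_i'(y_i^\tau)$ equals $1$ if $(\pi(i),s_i)=(i,0)$, and $0$ otherwise. Since $\varphi_i$ is not constant, $\pi(i)=i$, $s_i=0$ and $\varphi_i(x)=x$. In particular, $s^*=0$. The measured nodes have shift $0$, and every node has a path to one of them. So all the shifts vanish, and (a) is proved.

\emph{Step 3: Matching the edges.} Fix $i$ and consider $\Psi_i$. We have $\Lambda_{(l,k)}\equiv0$ for all $l$ and all $\tau-m\le k<\tau$. If $l$ is excited, this holds because $u_l^{k-1}$ does not appear explicitly in \eqref{eq:psi}. Otherwise $l$ has an in-neighbor, and it follows from \eqref{eq:rule}. Among the node vertices of time at least $\tau$, only $(i,\tau)$ influences $\Psi_i$. The chain rule for $\Lambda_{(j,\tau-d)}\equiv0$, with $1\le d\le m_j$, therefore gives
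\begin{equation}\label{eq:grad}
\partial_dh_{i,j}(x_{B_{j,\tau}})=\varphi_i'(y_i^\tau)\,\partial_df_{i,j}(x_{B_{j,\tau}}).
\end{equation}
If $j\in\NN_i$, then $\partial_1f_{i,j}(0)\ne0$, so $\varphi_i'(y_i^\tau)$ is a function of $x_{B_{j,\tau}}$ near $u=0$. Thus $\varphi_i''(y_i^\tau)\,dy_i^\tau\in W(B_{j,\tau})$. When $|\NN_i|\ge2$, Lemma~\ref{lem:sep}(b) forces $\varphi_i''\equiv0$, which proves (b).

Now, for every pair $(i,j)$, either $\varphi_i$ is linear, or $f_{i,j}=0$, or $y_i^\tau=f_{i,j}(x_{B_{j,\tau}})$. In each case, \eqref{eq:grad} says that $h_{i,j}$ and $\varphi_i\circ f_{i,j}$ have the same gradient near the origin. Both vanish there, which proves (c).

Finally, differentiating (c) at the origin shows that $\varphi_i'(0)\ne0$ implies $\varphi_j'(0)\neq0$ for $j\in\NN_i$. Starting from the measured nodes, we obtain $\varphi_j'(0)\ne0$ for all $j$.
\end{proof}

By (c) and analyticity, $\tilde f_{\pi(i),\pi(j)}$ is nonzero exactly when there is an edge from $j$ to $i$. So the digraph is determined up to the labels of the hidden nodes. If every hidden node has at least two in-neighbors, then (c) holds globally, and the only other ambiguity is one scale factor per hidden node. Since zero functions are allowed, the theorem also excludes realizations with fewer nodes when all the memories are equal to $m$.

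\begin{corollary}[One input and one output]\label{cor:siso}
Consider a strongly connected digraph without parallel edges, with $D_e=\{1,\ldots,m_{e^-}\}$ and all $m_j\ge2$. Generically, exciting any one node and measuring any one node determines the digraph and all the edge functions, up to the transformations of Theorem~\ref{thm:hidden}.
\end{corollary}

We also obtain a complete answer for single edges when the topology is known.

\begin{corollary}[Single edges]\label{cor:edges}
Consider any digraph without parallel edges, with $D_e=\{1,\ldots,m_{e^-}\}$ and all $m_j\ge2$, and any sets $\NN^e$ and $\NN^m$. An edge is generically identifiable if and only if it lies on a walk from $\NN^e$ to $\NN^m$ and neither of its endpoints is hidden. In particular, a network without isolated nodes is generically identifiable if and only if Assumption~\ref{ass:reach} and (C1) hold.
\end{corollary}
\begin{proof}
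Necessity is Proposition~\ref{prop:nec}. For sufficiency, delete the nodes that lie on no walk from $\NN^e$ to $\NN^m$. For any choice of the functions, they have no effect on the measured functions. The remaining network satisfies Assumptions~\ref{ass:reach} and \ref{ass:memory}, and the claim follows from (a) and (c) of Theorem~\ref{thm:hidden}.
\end{proof}

These conditions are much weaker than in the linear case. A linear network provides only $|\NN^e|\,|\NN^m|$ transfer functions, so a complete digraph on $n\ge3$ nodes cannot be identified with one excitation. With generic nonlinear edges of memory two, it is identified by exciting one node and measuring the others. Example~\ref{ex:bottleneck} shows that the last requirement of Assumption~\ref{ass:memory} cannot simply be dropped.

\section{Conclusions and future work}\label{sec:conclusions}

We have characterized the placements of excitations and measurements that identify a generic additive nonlinear network, for arbitrary digraphs and delays. Apart from reachability and the scaling of hidden nodes, the only obstructions are bottlenecks and shortcuts in the unfolded digraph. Both disappear when the edges leaving each node use its last two or more outputs. The measured functions then determine the topology and the hidden part of the network as well.

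Several questions remain open. Our proofs give no practical bound on the order $K$ and no explicit description of the exceptional set, and they do not address estimation from noisy data. Theorem~\ref{thm:hidden} assumes that the number of nodes and the memories are known, and we have not described the ambiguities at hidden nodes when Assumption~\ref{ass:memory} fails. It would also be of interest to extend the results to less regular functions and to continuous time.

\appendix

\subsection{Proof of Lemma~\ref{lem:shadow}}\label{app:shadow}

Call a set of $|B|$ vertices \emph{admissible} if it cuts off $B$. The set $B$ itself is admissible. Every admissible set has exactly one vertex on each of the disjoint paths $P_b$, $b\in B$. Let $r_b$ be the earliest vertex of $P_b$ that belongs to some admissible set, and put $R=\{r_b:b\in B\}$.

We claim that $R$ cuts off every admissible set $C$. Otherwise, some input path ends in $C$ and avoids $R$. Let $w$ be its first vertex that lies on some $P_b$ after $r_b$, and let $C'$ be an admissible set containing this $r_b$. Follow the path up to $w$, and then follow $P_b$ to $b$. The part before $w$ avoids all admissible sets, by the choice of $w$. The rest avoids $C'$, whose only vertex on $P_b$ is $r_b$. This contradicts the admissibility of $C'$.

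So $R$ is admissible and cuts off everything that an admissible set cuts off, which proves (a).

If $v\in Z(B)$, then $P_v$ meets $R$, so $v$ is on one of the levels of $B$. Hence $Z(B)$ is finite. If $v\in Z(B)\setminus R$, then $v$ is not excited and all its parents are cut off by $R$. Thus $x_v$ is a sum or an edge function of signals in $Z(B)$, and (b) follows by induction.

Finally, if $r_b$ is not excited, it has a predecessor on $P_b$. The part of $P_b$ that leads to this predecessor avoids $R$, which proves (c). \hfill$\square$

\subsection{Proofs of Lemmas~\ref{lem:indep} and \ref{lem:rank}}\label{app:rank}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
All signals vanish at $u=0$. So each Taylor coefficient of $\Delta(\ba(u))$ at $u=0$ is a polynomial in finitely many Taylor coefficients of $f$ at the origin. It suffices to show that one of these polynomials is nonzero, and hence to find one $f$ and one $u$ with $\Delta(\ba(u))\neq0$.

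Choose $\ba^*$ with $\Delta(\ba^*)\ne0$. Assign free values to the inputs and to the edge vertices of positive level, up to time $T$. Assign zero to the other edge vertices, and compute the node values by summation. The node vertices of positive level receive nonzero linear forms in disjoint sets of free values. We can therefore make their values distinct and nonzero.

For a fixed $e$, the points $x_{B_{e,k}}$ with $\lev(e,k)\ge1$ are then distinct and nonzero, since their most recent coordinates are. By Hermite interpolation, there is a polynomial $f_e$ with $f_e(0)=0$ that takes at these points the assigned values and the derivatives prescribed by $\ba^*$. By induction on time, the assigned values are the actual signals, so $\ba(u)=\ba^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Give each arc entering an edge vertex the corresponding partial derivative of $f_e$ as its weight, and give the other arcs the weight $1$. The derivative of a signal with respect to an input or to an added signal is the sum, over the paths between them, of the products of the weights.

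(a) The paths from the inputs at time $\ell-1$ to $(j,k)$ have constant level, and $P_{(j,k)}$ is one of them. At $u=0$, the corresponding entry of the gradient is a nonzero polynomial, with nonnegative coefficients, in the linear Taylor coefficients of $f$. Independence follows by triangularity.

(c) The relevant derivatives are polynomials in $\ba(u)$ with nonnegative coefficients and at least one monomial. Lemma~\ref{lem:indep} applies.

(b) Let $v\notin Z(B)$, and let $B^+$ be the set of vertices of $B$ with positive level, so that $W(B)=W(B^+)$. We claim that there are $|B^+|+1$ disjoint input paths of positive level that end in $B^+\cup\{v\}$. If $v$ is not on a level of $B$, take $P_v$ and the $P_b$. Otherwise, no set of $|B|$ vertices cuts off $B\cup\{v\}$, so Menger's theorem gives $|B|+1$ disjoint input paths. (Its proof by augmenting paths applies to finitely many paths in an infinite digraph.) Up to time shifts there are finitely many such pairs $(B,v)$, so these paths have positive levels if $L$ is large enough.

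Shorten the paths so that only their first vertices are excited. Give weight $1$ to their arcs, and weight $0$ to all other arcs entering edge vertices. An edge vertex has only one child, so the differential at the end of each path is that of the input at its start. Thus a minor of order $|B^+|+1$ of the Jacobian of $x_{B^+\cup\{v\}}$ is a nonzero polynomial in $\ba(u)$. By Lemma~\ref{lem:indep}, generically $dx_v\notin W(B)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:virtual}}\label{app:virtual}

We need two auxiliary results.

\begin{lemma}[Lifting of variations]\label{lem:sard}
Let $\Phi(\ba,\bb)$ be a polynomial map between finite-dimensional real spaces. There is a nonzero polynomial $\Delta(\ba)$ such that, whenever $\Phi(\ba,\bb)=0$ and $\Delta(\ba)\neq0$, the range of $\partial_\ba\Phi(\ba,\bb)$ is contained in that of $\partial_\bb\Phi(\ba,\bb)$.
\end{lemma}
\begin{proof}
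We use two facts from real algebraic geometry. A semialgebraic set is a finite disjoint union of smooth semialgebraic manifolds \cite[Prop.~2.9.10]{bcr}. The critical values of a smooth semialgebraic map between such manifolds form a semialgebraic set of smaller dimension than the target \cite[Thm.~9.6.2]{bcr}.

Decompose $\Phi^{-1}(0)$ in this way, and project each piece onto the space of $\ba$. All the critical values lie in the zero set of a nonzero polynomial $\Delta$. If $\Delta(\ba)\ne0$, then every $\dot\ba$ lifts to a vector $(\dot\ba,\dot\bb)$ tangent to the piece containing $(\ba,\bb)$. Hence $\partial_\ba\Phi\,\dot\ba+\partial_\bb\Phi\,\dot\bb=0$.
\end{proof}

\begin{lemma}[Elimination]\label{lem:elim}
For all $q,s\ge1$ there is an integer $r$ with the following property. On a connected open set $\Omega$, consider for $c=1,\ldots,q$ a tuple $A_c$ of at most $s$ analytic functions, an analytic function $M_c$, and an analytic vector field $X_c$ with $X_cA_c=0$. Then, on some nonempty open subset of $\Omega$, there is an operator $P$ such that
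\[
P\big(M_c\,h(A_c)\big)=0\quad\text{for all $c$ and all polynomials $h$}.
\]
It is a composition of between $1$ and $r$ operators of the form $w\mapsto X_c(w/\nu)$, with $\nu$ analytic and nowhere zero.
\end{lemma}
\begin{proof}
Start with $P=X_1$, and treat the indices $c$ in turn. If the current $P$ has $\rho$ factors, the chain rule gives
\[
P\big(M_c\,h(A_c)\big)=\sum_{|\alpha|\le\rho}\nu_\alpha\,(\partial^\alpha h)(A_c),
\]
with at most $(\rho+1)^s$ analytic coefficients $\nu_\alpha$ that do not depend on $h$. If some $\nu_\alpha$ is not identically zero, restrict to a ball on which it does not vanish, and compose $P$ on the left with $w\mapsto X_c(w/\nu_\alpha)$. Since $X_c$ annihilates every function of $A_c$, the sum becomes
\[
\sum_{\alpha'\ne\alpha}X_c(\nu_{\alpha'}/\nu_\alpha)\,(\partial^{\alpha'}h)(A_c).
\]
This has the same form with one term fewer. After at most $(\rho+1)^s$ steps the sum is zero, and the terms with smaller $c$ remain annihilated. The total number of factors is bounded in terms of $q$ and $s$ alone.
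\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:virtual}]
Let $r$ be given by Lemma~\ref{lem:elim} for the number of gates and their largest number of arguments. At an input $p$, let $\ba(p)$ be as in Lemma~\ref{lem:indep}, and let $\bb(p)$ list the derivatives of orders $1$ to $r$ of each $g_c$ at $A_c(p)$. By the chain rule, the derivatives of orders $1$ to $r$ of $\Psi$ at $p$ form a vector $\Phi(\ba(p),\bb(p))$. The polynomial map $\Phi$ depends only on the scheme and the unfolded digraph. The same formula holds if different functions are used at different edge vertices of positive level.

Let $\Delta$ be given by Lemma~\ref{lem:sard}. By Lemma~\ref{lem:indep}, a generic $f$ satisfies $\Delta(\ba(u))\not\equiv0$. We show that every such $f$ has the stated property.

Suppose that $\Psi\equiv0$ on $\Omega$, that $\Lambda_z\not\equiv0$, and that $W(B_z)\not\subseteq W(A_c)$ for every $c$. For each $c$, the real vectors $\xi$ with $\sum_{v\in B_z}\xi_v\,dx_v\in W(A_c)$ form a proper subspace. Choose $\xi$ outside all these subspaces, and put
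\[
\chi=\sum_{v\in B_z}\xi_vx_v.
\]
After shrinking $\Omega$, for each $c$ there is a coordinate system that contains $\chi$ and a subfamily of $A_c$ whose differentials are a basis of $W(A_c)$. The coordinate vector field $X_c=\partial/\partial\chi$ of this system satisfies
\[
X_cA_c=0,\qquad X_c\chi=1.
\]
Let $M_c$ be the derivative of $\Psi$ with respect to a signal added to the output of gate $c$. Lemma~\ref{lem:elim} provides an operator $P$ with $\rho$ factors, $1\le\rho\le r$, and denominators $\nu_1,\ldots,\nu_\rho$. In its domain, choose a point $p$ with $\Lambda_z(p)\ne0$ and $\Delta(\ba(p))\ne0$.

At the vertex $z$ only, add to the edge function the polynomial
\[
\varepsilon\Big(\sum_{v\in B_z}\xi_v\big(x_v-x_v(p)\big)\Big)^{\rho}.
\]
This leaves the values of all the signals at $p$ unchanged, and replaces $\ba(p)$ by $\ba(p)+\varepsilon\dot\ba$ for some $\dot\ba$. Since $\Phi(\ba(p),\bb(p))=0$, Lemma~\ref{lem:sard} gives $\dot\bb$ with $\partial_\ba\Phi\,\dot\ba+\partial_\bb\Phi\,\dot\bb=0$. Realize $\dot\bb$ by adding $\varepsilon h_c$ to each $g_c$, where $h_c$ is a polynomial that vanishes at $A_c(p)$. The derivative of the perturbed $\Psi$ with respect to $\varepsilon$, at $\varepsilon=0$, is
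\[
\dot\Psi=\Lambda_z\,\big(\chi-\chi(p)\big)^{\rho}+\sum_cM_c\,h_c(A_c).
\]
By construction, $\dot\Psi$ and its derivatives of order at most $r$ vanish at $p$. Hence $(P\dot\Psi)(p)=0$.

On the other hand, $P$ annihilates the sum over $c$. In the first term, a nonzero value at $p$ arises only when each of the $\rho$ factors of $P$ differentiates the power of $\chi-\chi(p)$. Since $X_c\chi=1$, we get
\[
(P\dot\Psi)(p)=\frac{\rho!\,\Lambda_z(p)}{\nu_1(p)\cdots\nu_\rho(p)}\neq0,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sep}}\label{app:sep}

Let $B=B_{l,s}$, let $v$ be a node vertex of $Z(B)$, and let $C$ be a set of $m_l$ vertices that cuts off $B\cup\{v\}$. Replacing each edge vertex of $C$ by its only child, we may assume that $C$ consists of node vertices. It has exactly one vertex on each level of $B$.

We first prove that $C=B$. Otherwise, let $b=(l,\tau)$ be the oldest vertex of $B$ outside $C$, and let $c$ be the vertex of $C$ on its level. Consider an input path to $b$. Its last vertex in $C$ has level at most $\lev(b)$, so it is either $c$ or an older vertex of $B$. In the second case, the path continues through an edge vertex $(e,k)$ with $e^-=l$ and $k\le\tau<s$. The parent $b'=(l,k-m_l)$ of this edge vertex lies below all the levels of $B$. Then $P_{b'}$, followed by the rest of the path, reaches $b$ and avoids $C$, which is impossible.

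So $c$ alone cuts off $b$. The node vertices other than $c$ that are cut off by $c$ are descendants of $c$, and we take one with the smallest time. It is unexcited. Its grandparents are cut off by $c$ and are earlier, so they all equal $c$. Its node thus has a single in-neighbor, of memory $1$, contrary to Assumption~\ref{ass:memory}. Hence $C=B$.

We now show, by induction on $k$, that a node vertex $(i,k)\notin B$ cut off by $B$ has $k=s$, with $i$ unexcited and $\NN_i=\{l\}$. Such a vertex is a descendant of $B$ and is unexcited, and its grandparents are cut off by $B$. Suppose that one of them is not in $B$. By induction, it is $(j,s)$ with $j$ unexcited and $\NN_j=\{l\}$. Then $j\ne l$ by Assumption~\ref{ass:reach}, and $m_j\ge2$ by Assumption~\ref{ass:memory}. So $(i,k)$ has another grandparent $(j,s')$ with $s'\neq s$, which contradicts the induction hypothesis. All the grandparents therefore lie in $B$, which gives $\NN_i=\{l\}$ and $k=s$. This proves the first statement.

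For (a), Lemma~\ref{lem:rank}(b) gives $B_{j,t}\subseteq Z(B_{l,s})$. If $j=l$, then $B_{j,t}\subseteq B_{l,s}$, because an unexcited node cannot be its own only in-neighbor. Hence $t=s$. If $j\ne l$, then $B_{j,t}=\{(j,s)\}$, with $j$ unexcited and $\NN_j=\{l\}$. This gives $m_j=1$, contrary to Assumption~\ref{ass:memory}. For (b), Lemma~\ref{lem:rank}(b) gives $(i,t)\in Z(B_{j,t})\setminus B_{j,t}$, so $\NN_i=\{j\}$. \hfill$\square$

\end{document}
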